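\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GU}{GU}

\begin{document}

\title{Metacyclic coverings and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Galois covering of the projective line with three branch
points, whose group is a faithful semidirect product of a group of prime
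order $q$ by a cyclic group $H$ of order $n$. We show that the Jacobian of
$X=Y/H$ has no factor of CM-type unless the signature is $(3,3,q)$. For
signature $(n,n,q)$ with $n$ odd we prove that this Jacobian is simple and
compute its endomorphism ring and its Mumford--Tate group. We also obtain
families of coverings, of arbitrarily large dimension, in which no member
has complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}

A complex abelian variety $A$ is \textit{of CM-type} if $\End_{\QQ}(A)$
contains a commutative semisimple algebra of dimension $2\dim A$. By a
\textit{CM factor} of $A$ we mean a nonzero abelian subvariety of CM-type.
Oort asked whether curves with many automorphisms, that is, Galois
coverings of $\PP^1$ with three branch points, have Jacobians of CM-type.
They need not, and it is usually hard to tell which of them do. Here we
settle this for a series of metacyclic groups.

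Let $q$ be an odd prime, let $n\geq 2$ divide $q-1$, and let $k$ have order
$n$ modulo $q$. Put
$$
G=G_{q,n}=\langle a,b \;|\; a^q=b^n=1,\; b^{-1}ab=a^k\rangle,\qquad
N=\langle a\rangle,\quad H=\langle b\rangle .
$$
To a Galois covering $Y\ra\PP^1$ with group $G$ we attach the curves
$$
X=Y/H \quad\text{and}\quad Z=Y/N .
$$
Let $\zeta$ be a primitive $q$-th root of unity and $K$ the subfield of
index $n$ in $\QQ(\zeta)$. The field $K$ acts on the Jacobian $JX$ up to
isogeny, a fact exploited by Ellenberg \cite{e}. For odd $n$, Carocca,
Lange and Rodr\'{\i}guez \cite[Theorem 1]{clr} proved that $JX$ has complex
multiplication \textit{by $K$} exactly for the signature $(3,3,q)$, and
that $JX$ is then simple. Their proof of necessity compares $[K:\QQ]$ with
$2g(X)$, so it leaves open complex multiplication by a larger algebra. Yang
\cite{y} showed that for the signature $(n,n,q)$ the sufficient criterion
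for CM-type which goes back to Streit \cite{s} holds precisely for $n=2,3$,
and pointed out that this does not decide the other cases. The converse of
Streit's criterion has been studied for hyperelliptic curves in \cite{mp}
and for superelliptic curves $y^n=f(x)$, $f$ separable, in \cite{os}.
Heisenberg curves are treated in \cite{n}.

Our first theorem drops the restriction on the algebra and on the parity
of $n$, and applies to every factor of $JX$.\\

\noindent {\bf Theorem 1.} {\it Let $Y\ra\PP^1$ be a Galois covering with
group $G_{q,n}$ and three branch points.
\begin{enumerate}
\item $X$ is rational if and only if the signature is $(2,2,q)$, $(3,3,3)$,
$(2,4,4)$ or $(2,3,6)$.
\item For the signature $(3,3,q)$, $JX$ has complex multiplication by $K$.
\item For every other signature, $JX$ has no CM factor.
\end{enumerate}
In particular, $JY$ is of CM-type if and only if $g(Y)\leq 1$ or the
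signature is $(3,3,q)$.}\\

The new part is (3). The second theorem extends the simplicity statement
of \cite{clr} from $n=3$ to every odd $n$, and shows that $JX$ is as general
as the action of $K$ allows. Write $\GU$ for the algebraic group over $\QQ$
of $K$-linear automorphisms of $H_1(X,\QQ)$ which preserve the intersection
form up to a scalar.\\

\noindent {\bf Theorem 2.} {\it Let $n\geq 3$ be odd and let $Y\ra \PP^1$
have group $G_{q,n}$ and signature $(n,n,q)$.
\begin{enumerate}
\item $JX$ is simple, of dimension $\frac{(n-2)(q-1)}{2n}$, and $\End(JX)$
is the ring of integers of $K$.
\item The Mumford--Tate group of $JX$ is $\GU$, and the Mumford--Tate
conjecture holds for $JX$.
\item On every power of $JX$ or of $JY$ the ring of Hodge classes is
generated by divisor classes. Hence the Hodge conjecture holds for these
powers.
\end{enumerate}}

\vspace{0.3cm}

Theorem 1 does not extend to four branch points (Remark \ref{four}).
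However, one of our methods excludes complex multiplication along entire
families.\\

\noindent {\bf Theorem 3.} {\it Let $Y\ra\PP^1$ be a Galois covering with
group $G_{q,n}$. Suppose that $Y\ra Z$ is unramified and that $Z\ra\PP^1$
has an equation
\begin{equation}\label{eqZ}
z^n=\prod_{i=1}^r(x-x_i)^{d_i},\qquad d_i\geq 1,\qquad d_1+\cdots+d_r=n,
\end{equation}
with distinct $x_i$. Suppose that $d_1,\ldots,d_r$ cannot be grouped into
three blocks each of whose sums divides $n$; this is automatic if neither
$3$ nor $4$ divides $n$. Then $JY$ is not of CM-type, whatever the points
$x_i$ are.}\\

Taking all $d_i=1$ with $n\geq5$ prime, we get families of dimension $n-3$
without a single CM member.

Section 2 contains the preliminaries. In Section 3 we treat the case in
which $Y\ra Z$ is unramified. An abelian variety of CM-type is isogenous to
its complex conjugate, so it has the same $q$-rank at complex conjugate
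places, and we show that our Jacobians violate this symmetry. Theorem 3 is
proved in 3.4. Section 4 deals with the signature $(n,n,q)$ and contains
the proof of Theorem 2, which compares the inertia groups at two places
above $q$. In Section 5 we finish the proof of Theorem 1 and apply it to
supersolvable groups.

Several ingredients come from earlier work. For prime $n$ the curves were
described by Streit and Wolfart \cite{sw}; see also \cite{rc}. The reduction
of coverings of degree $q$ at places above $q$ was studied by Raynaud
\cite{ra}, and Artin--Schreier components like those in 4.2 occur in
Wewers' analysis of metacyclic coverings \cite{w}. Bad reduction, which we
use for even $n$, serves as an obstruction to complex multiplication in
\cite{os}. Controlling endomorphisms through the $(1-\zeta)$-torsion is an
idea of Zarhin \cite{z}. He needs a large Galois action on the branch
points, whereas in our case this action is trivial.

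\section{Preliminaries}

\subsection{Some notation}
Curves in characteristic $0$ are smooth, projective and irreducible. We
regard $\Qb$ as a subfield of $\CC$ and write $\iota$ for complex
conjugation. A \textit{place} is an embedding $v:\Qb\ra\Qb_q$, and
$\bar v=v\circ\iota$ is its conjugate. Cohomology with finite coefficients
is \'etale cohomology of geometric fibres. For a proper scheme $B$ of
dimension at most $1$ over $\overline{\FF}_q$ we have $H^i(B,\FF_q)=0$ for
$i\geq2$, and we put
$$
e(B)=\dim H^0(B,\FF_q)-\dim H^1(B,\FF_q).
$$
The fractional part of a real number $x$ is denoted by $\langle x\rangle$.

\subsection{Coverings with group $G_{q,n}$}\label{cov}
Let $P=(1-a)JY$ be the Prym variety of $Y\ra Z$. We have
$\QQ[G]\simeq\QQ[G/N]\times M_n(K)$, and in each irreducible representation
of degree $n$ the subgroup $H$ fixes a line. As in \cite{clr} and
\cite{rc}, this gives
\begin{equation}\label{dec}
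JY\sim JZ\times P,\qquad P\sim JX^n .
\end{equation}

Suppose that there are three branch points. Every element of $G$ outside
$N$ is conjugate to an element of $H$. At most one of the three local
monodromies lies in $N$, since any two of them generate $G$. So there are
two cases.
\begin{itemize}
\item[(I)] The signature is $(n,n,q)$. Then $Z=\PP^1$ and
$g(Y)=n\,g(X)=\frac{(n-2)(q-1)}2$.
\item[(II)] The signature is $(n_1,n_2,n_3)$ with all $n_i$ dividing $n$.
Then $Y\ra Z$ is unramified and
$$
g(X)=\frac{(q-1)(g(Z)-1)}{n}=\frac{q-1}{2}\Big(1-\sum_i\frac1{n_i}\Big).
$$
\end{itemize}
These formulas prove part (1) of Theorem 1. In both cases $Y$ is defined
over $\Qb$. Moreover $JZ$ is of CM-type, because an abelian covering of
$\PP^1$ with at most three branch points is a quotient of a Fermat curve.

\subsection{Reduction of abelian varieties of CM-type}
Let $A$ be an abelian variety over $\Qb$ and $v$ a place. We denote by
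$\rho_v(A)$ the sum of the toric rank of the semiabelian reduction of $A$
at $v$ and the $q$-rank of its abelian part. This number is invariant under
isogeny, additive on products, and at most $\dim A$. If $\bar C$ is the
special fibre of a semistable model of a curve $C$, then
$$
\rho_v(JC)=\dim H^1(\bar C,\FF_q).
$$

Abelian subvarieties of an abelian variety of CM-type are of CM-type. An
abelian variety of CM-type is defined over $\Qb$ and has potentially good
reduction everywhere \cite{st}.

\begin{lem}\label{conj}
If $A$ is of CM-type, then $\rho_v(A)=\rho_{\bar v}(A)$ for every place $v$.
\end{lem}
\begin{proof}
We may assume that $A$ is simple, of type $(E,\Phi)$. Then $A^\iota$ has
type $(E,\overline\Phi)$. If we compose the action of $E$ on $A^\iota$ with
the complex conjugation of the CM-field $E$, the type becomes $(E,\Phi)$.
Hence $A^\iota\sim A$ and $\rho_{\bar v}(A)=\rho_v(A^\iota)=\rho_v(A)$.
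\end{proof}

\section{Curves unramified over $Z$}

\subsection{The reduction of $Z$}
Let $Z$ be a curve over $\Qb$ of the form \eqref{eqZ}, with $r\geq3$,
$\gcd(d_1,\ldots,d_r)=1$ and $n\,|\,q-1$. We identify $H$ with the Galois
group of $Z\ra\PP^1$. Let $\bar Z$ be the special fibre of an $H$-stable
semistable model of $Z$ at a place $v$. Specialization embeds
$H^1(\bar Z,\FF_q)$ into $H^1(Z,\FF_q)$.

\begin{lem}\label{Z}
{\em (1)} $g(Z)\geq2$, unless $r=3$ and every $d_i$ divides $n$.

\noindent{\em (2)} One can attach to each place $v$ a faithful character
$\chi_v:H\ra\FF_q^*$ in such a way that $\chi_{\bar v}=\chi_v^{-1}$, every
faithful character occurs, and the following holds. If $JZ$ has good
reduction at $v$, then the eigenspace $H^1(Z,\FF_q)_{\chi_v}$, which has
dimension $r-2$, lies in $H^1(\bar Z,\FF_q)$.

\noindent{\em (3)} If $r=3$, then $Z$ has good ordinary reduction at every
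place.
\end{lem}
\begin{proof}
(1): By the Hurwitz formula, $2g(Z)-2=(r-2)n-\sum\gcd(d_i,n)$. This is at
least $(r-3)n$, with equality only if every $d_i$ divides $n$.

(2): Each character of $H$ has multiplicity at most $r-2$ in $H^1(Z,\CC)$,
with equality for the faithful ones. The $r-2$ forms
$$
\frac{x^jz\,dx}{\prod(x-x_i)},\qquad 0\leq j\leq r-3,
$$
are holomorphic and belong to one faithful character. So the conjugate
character does not occur in $H^0(Z,\omega_Z)$. Hence there is a faithful
character $\lambda:H\ra\Qb^*$ which does not occur in $\Lie JZ$.

Since $n\,|\,q-1$, the character $v\lambda$ takes values in $\ZZ_q^*$. Let
$\chi_v$ be the reduction of $(v\lambda)^{-1}$. The first two properties
are clear. Suppose $JZ$ has good reduction at $v$. Its $q$-divisible group
splits according to the characters of $H$. The summand for $v\lambda$ has
height $r-2$ and dimension $0$, so it is \'etale. Now $H^1(\bar Z,\FF_q)$
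is dual to the group of $q$-torsion points of the reduction of $JZ$.
Therefore it contains $\chi_v$ with the full multiplicity $r-2$.

(3): We may move the branch points to $0,1,\infty$. The reduction is good
because $q\nmid n$. All summands of the $q$-divisible group have height at
most $1$, so it is ordinary.
\end{proof}

\subsection{The $q$-rank of the Prym variety}\label{rank}
Now let $Y\ra\PP^1$ be a $G$-covering over $\Qb$ such that $Y\ra Z$ is
unramified, $Z$ is as in 3.1, $g(Z)\geq2$, and $JZ$ is of CM-type. The class
$c\in H^1(Z,\FF_q)$ of the covering $Y\ra Z$ is an eigenvector for a
faithful character $\chi$ of $H$.

Given a place $v$, let $\mathcal Y$ be the stable model of $Y$ at $v$. The
quotient $\mathcal Z=\mathcal Y/N$ is a semistable model of $Z$
\cite[Appendice]{ra}. Let $\bar Y$ and $\bar Z$ be the special fibres.
Since $JZ$ has good reduction, $\bar Z$ is a tree of smooth curves. Let
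$$
B_v\subset\bar Z
$$
be the image of the fixed locus of $N$ in $\bar Y$. It is closed and
$H$-stable, and it may contain whole components of $\bar Z$.

\begin{lem}\label{DS}
$\rho_v(P)=(q-1)\big(\rho_v(JZ)-1+e(B_v)\big)$.
\end{lem}
\begin{proof}
Over $B_v$ the map $\bar Y\ra\bar Z$ is a universal homeomorphism. Over the
complement it is an \'etale Galois covering of degree $q$. By the
Deuring--Shafarevich formula, in the form given in \cite{cr}, such a
covering multiplies the compactly supported Euler characteristic with
coefficients in $\FF_q$ by $q$. Hence
$$
e(\bar Y)-e(B_v)=q\big(e(\bar Z)-e(B_v)\big).
$$
Substitute $e(\bar Y)=1-\rho_v(JY)$ and $e(\bar Z)=1-\rho_v(JZ)$, and use
\eqref{dec}.
\end{proof}

\begin{prop}\label{B}
Choose a place $v$ with $\chi_v=\chi$. Then
\begin{enumerate}
\item $B_v$ is empty;
\item $B_{\bar v}$ is not empty, and each of its connected components
contains an irreducible component of positive genus of the special fibre of
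$\mathcal Z$ at $\bar v$.
\end{enumerate}
\end{prop}
\begin{proof}
At any place, let $\Psi^i=R^i\Psi(\FF_q)$ be the sheaves of nearby cycles
on $\bar Z$. The stalk at a closed point $x$ is the cohomology of the
geometric generic fibre of the strict henselization $\mathcal Z_{(x)}$.
This fibre is connected, so $\Psi^0=\FF_q$. As $H^2(\bar Z,\FF_q)=0$, the
spectral sequence of nearby cycles gives an $H$-equivariant exact sequence
\begin{equation}\label{near}
0\ra H^1(\bar Z,\FF_q)\ra H^1(Z,\FF_q)\ra H^0(\bar Z,\Psi^1)\ra 0 .
\end{equation}
Let $\bar c$ be the image of $c$ in the last group. The scheme
$\mathcal Y\times_{\mathcal Z}\mathcal Z_{(x)}$ is the disjoint union of
the $\mathcal Y_{(y)}$ with $y$ over $x$, and each of these has a connected
geometric generic fibre. So the germ of $\bar c$ at $x$ vanishes if and
only if $x$ has $q$ preimages. In other words, the support of $\bar c$ is
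the set $B$ attached to the place.

At $v$ we have $c\in H^1(\bar Z,\FF_q)$ by Lemma \ref{Z}. This proves (1).

We now work at $\bar v$. Here Lemma \ref{Z} gives
$$
H^1(Z,\FF_q)_{\chi^{-1}}\subset H^1(\bar Z,\FF_q).
$$
The cup product pairs this eigenspace perfectly with $H^1(Z,\FF_q)_\chi$,
and it vanishes on $H^1(\bar Z,\FF_q)$. Hence
$c\notin H^1(\bar Z,\FF_q)$, and $B_{\bar v}\neq\emptyset$.

Let $B_0$ be a connected component of $B_{\bar v}$ and let $O$ be the union
of its translates under $H$. Let $\bar c_O$ be the section of $\Psi^1$ which
agrees with $\bar c$ near $O$ and is zero outside $O$. It is a nonzero
eigenvector for $\chi$. Since $q\nmid n$, it lifts by \eqref{near} to a
nonzero class $c_O\in H^1(Z,\FF_q)_\chi$. So there is a class
$\eta\in H^1(\bar Z,\FF_q)$ with $\eta\cup c_O\neq0$.

The spectral sequence is a module over $H^*(\bar Z,\FF_q)$. As
$H^2(\bar Z,\Psi^0)=0$, it follows that $\eta\cup\bar c_O$ is nonzero in
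$H^1(\bar Z,\Psi^1)$. The map $\FF_q\ra\Psi^1$ defined by $\bar c_O$ factors
through the direct image of the constant sheaf on $O$. Thus $\eta|_O\neq0$,
and so $H^1(B_0,\FF_q)\neq0$. Since $\bar Z$ is a tree, $B_0$ must contain a
component of positive genus.
\end{proof}

\subsection{Three branch points}

\begin{prop}\label{II}
In case {\em (II)} of \ref{cov}, suppose $g(X)>0$. Then there is a place
$v$ with
$$
\rho_v(P)=\dim P\quad\text{and}\quad\rho_{\bar v}(P)=0 .
$$
Consequently $JX$ has no CM factor.
\end{prop}
\begin{proof}
The curve $Z$ has an equation $z^n=\prod_{i=1}^3(x-x_i)^{d_i}$ with
$0<d_i<n$ and $\sum d_i\in\{n,2n\}$. Replacing $z$ by $\prod(x-x_i)/z$ if
necessary, we obtain $\sum d_i=n$. Also $g(Z)\geq2$ and $JZ$ is of CM-type,
so \ref{rank} applies.

By Lemma \ref{Z} (3), at every place $\bar Z$ has exactly one component of
positive genus, and this component is ordinary of genus $g(Z)$. Take $v$ as
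in Proposition \ref{B}. Then $e(B_v)=0$, while $B_{\bar v}$ is connected
with $e(B_{\bar v})=1-g(Z)$. Lemma \ref{DS} gives
$\rho_v(P)=(q-1)(g(Z)-1)=\dim P$ and $\rho_{\bar v}(P)=0$.

By additivity, every abelian subvariety $A$ of $P$ satisfies
$\rho_v(A)=\dim A$ and $\rho_{\bar v}(A)=0$. Now apply Lemma \ref{conj} and
\eqref{dec}.
\end{proof}

\subsection{Any number of branch points}

\begin{proof}[Proof of Theorem 3]
Three divisors of $n$ with sum $n$ correspond to a solution of
$\sum1/n_i=1$, that is, to $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. This explains
why the hypothesis on blocks is automatic when $3\nmid n$ and $4\nmid n$.

We have $r\geq3$ because $Z$ is not rational, and then $g(Z)\geq2$ by Lemma
\ref{Z} (1). Suppose that $JY$ is of CM-type. By Torelli's theorem $Y$ is
defined over $\Qb$, together with its automorphisms. Moreover $JZ$ and $P$
are of CM-type. Take $v$ as in Proposition \ref{B}. Lemmas \ref{conj} and
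\ref{DS} give
\begin{equation}\label{zero}
e(B_{\bar v})=e(B_v)=0 .
\end{equation}

Let $D$ be a component of positive genus of $\bar Z$ at $\bar v$. We claim
that its $q$-rank is at least $2$. The image of $D$ in $\mathcal Z/H$ is the
reduction of $\PP^1$ with respect to a suitable coordinate $x$. We may
choose $x$ so that no $x_i$ reduces to $\infty$. The equation \eqref{eqZ}
keeps its form under this change of coordinate.

Let $\xi_1,\ldots,\xi_{r'}$ be the distinct reductions of the $x_i$, and let
$D_j$ be the sum of those $d_i$ for which $x_i$ reduces to $\xi_j$. Put
$d=\gcd(D_1,\ldots,D_{r'})$. Then $D$ is isomorphic to the smooth model of
$$
z^{n/d}=\prod_{j=1}^{r'}(x-\xi_j)^{D_j/d},
$$
so $r'\geq3$. Lifting the $\xi_j$, we see that $D$ is the good reduction of
a curve to which Lemma \ref{Z} applies. If $r'\geq4$, its $q$-rank is at
least $r'-2\geq2$. If $r'=3$, then $D$ is ordinary, and $g(D)\geq2$ because
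the $D_j$ do not all divide $n$. This proves the claim.

By Proposition \ref{B} (2), each connected component $B_0$ of the nonempty
set $B_{\bar v}$ therefore has $e(B_0)\leq-1$. This contradicts
\eqref{zero}.
\end{proof}

\section{Curves with signature $(n,n,q)$}

\subsection{Equations}
In case (I) we may write $Z\ra\PP^1$ as $x=z^n$, with the third branch point
at $x=1$. By Kummer theory, $Y$ is given by
\begin{equation}\label{eqY}
y^q=f(z)=\prod_{i=0}^{n-1}(1-\omega^iz)^{k_i},\qquad 0<k_i<q,
\end{equation}
where $\omega$ is a primitive $n$-th root of unity. Since $H$ acts
faithfully on $N$, the vector $(k_i)$ modulo $q$ is an eigenvector of the
cyclic shift, with an eigenvalue of order $n$. After rescaling it and
choosing $\omega$ suitably, we have $k_i\equiv k^i \bmod q$ (compare
\cite{sw}). In particular $q$ divides $\deg f$. We choose $\zeta$ so that
$a$ acts by $y\mapsto\zeta y$. The curve and the action of $G$ are defined
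over
$$
F=\QQ(\zeta,\omega).
$$

\begin{prop}\label{even}
If $n\geq4$ is even, then $JY$ has totally toric reduction above $2$. In
particular $JX$ has no CM factor.
\end{prop}
\begin{proof}
For distinct roots of unity $\xi,\xi'$ we have $|\xi-\xi'|_2\geq|2|_2$, with
equality only if $\xi'=-\xi$. So in the stable reduction of the $z$-line
marked by the $n$-th roots of unity, each pair $\{\xi,-\xi\}$ lies alone on
a terminal component. The exponents of such a pair add up to $0$ modulo $q$,
since $k^{n/2}\equiv-1$.

As $q$ is odd, \eqref{eqY} extends to an admissible covering of this marked
curve. The local monodromy at a node is the sum of the exponents on one
side of it, and so it is trivial. Thus each component of the special fibre
is a tame cyclic covering of $\PP^1$ with at most two branch points, and is
rational. This gives the first assertion. The second follows because CM
factors have potentially good reduction.
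\end{proof}

For the rest of this section $n$ is odd, and $\ell$ denotes a prime
different from $q$.

\subsection{The reduction at $q$}
For $0<h<q$ let $C_h$ be the smooth projective curve over
$\overline{\FF}_q$ with equation
$$
t^q-t=w^h .
$$
Its genus is $(q-1)(h-1)/2$. The group $N$ acts by translations of $t$, and
$\mu_h$ acts by multiplication on $w$. By the Lefschetz formula,
$V_\ell JC_h\otimes\Qb_\ell$ is the sum of the characters of $N\times\mu_h$
which are nontrivial on both factors, each taken once. So the image of
$\QQ[N\times\mu_h]$ in $\End_\QQ(JC_h)$ is
$$
E_h\simeq\prod_{d|h,\;d>1}\QQ(\zeta_{qd}),
$$
where $\zeta_{qd}$ is a primitive root of unity of order $qd$.

\begin{prop}\label{red}
Let $0<h<n$ be prime to $n$. There is a place $v$ at which $JY$ has
potentially good reduction, equal to $JC_h\times JC_{n-h}$. The inertia
group of $F$ at $v$ acts on
$T_\ell JY\simeq T_\ell JC_h\oplus T_\ell JC_{n-h}$ through a surjection
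onto $\mu_h\times\mu_{n-h}$.
\end{prop}
\begin{proof}
Choose $v$ so that $k\omega^h\equiv1\bmod q$; note that $\omega\in\ZZ_q$.
The completion of $F$ is $\QQ_q(\zeta)$, with uniformizer $\pi=\zeta-1$. We
have
$$
-\frac{zf'}{f}=\sum_{j\geq1}\sigma_jz^j,\qquad
\sigma_j=\sum_ik_i\omega^{ij}\equiv\sum_i(k\omega^j)^i \bmod q .
$$
So $\sigma_j\equiv0$ for $0<j<h$, and $\sigma_h\equiv n$. Write
$f=1+\sum c_jz^j$ with $c_j\in\ZZ_q$. Since $h<n<q$, it follows that
$q\,|\,c_j$ for $j<h$ and that $c_h$ is a unit.

Choose $\delta$ with $\delta^h=\pi^q$, and substitute $y=1+\pi t$ and
$z=\delta w$. Then \eqref{eqY} becomes
$$
\frac{(1+\pi t)^q-1}{\pi^q}=\sum_{j\geq1}\frac{c_j\delta^j}{\pi^q}\,w^j .
$$
The left side reduces to $t^q-t$. Normalize the valuation so that $\pi$ has
value $1$. The $j$-th coefficient on the right has value at least
$qj/h-1>0$ for $j<h$, and at least $q(j-h)/h>0$ for $j>h$. So the equation
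reduces to $t^q-t=\bar c_hw^h$, which is $C_h$ after rescaling $w$.

The leading coefficient of $f$ is a $2n$-th root of unity, hence a $q$-th
power in $F$. So in the coordinate $1/z$ the curve has, over $F$, the
equation \eqref{eqY} with $\omega^{-1}$ in place of $\omega$. The same
computation on a disc around $z=\infty$ yields the curve $C_{n-h}$.

The two discs are disjoint, and $g(C_h)+g(C_{n-h})=g(Y)$. Hence the stable
reduction of $Y$ has no loops, and no components of positive genus other
than these. This proves the first assertion.

The inertia group acts on the Tate module through its action on the special
fibre \cite{st}. An element $\gamma$ fixes $t$ and multiplies $w$ by
$\delta/\gamma(\delta)\in\mu_h$. This character is onto $\mu_h$, because
$\pi$ is a uniformizer and $h$ is prime to $q$. The same holds for $n-h$.
Finally, $h$ and $n-h$ are coprime.
\end{proof}

\subsection{Endomorphisms commuting with $N$}

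\begin{lem}\label{proq}
The group $\Gal(\Qb/F)$ acts on $\End(JY)$ through a finite $q$-group.
\end{lem}
\begin{proof}
We first recall the description of the kernel of $1-a$ on $JY$ (compare
\cite{sc}). It has order $q^{n-2}$, since $H_1(Y,\ZZ)$ has rank $n-2$ over
$\ZZ[\zeta]$. Let $Q_0,\ldots,Q_{n-1}$ be the ramification points of
$Y\ra Z$. They are rational over $F$. If $\sum m_iQ_i$ is the divisor of a
function, this function is an eigenvector of $a$, so it is a power of $y$
times a function of $z$. Then $(m_i)$ is a multiple of $(k_i)$ modulo $q$.
Hence the classes $Q_i-Q_j$ generate a group of order at least $q^{n-2}$,
which must be the whole kernel.

Thus $\Gal(\Qb/F)$ acts $\ZZ_q[\zeta]$-linearly on $T_qJY$, and trivially
modulo $1-\zeta$. Its image is therefore a pro-$q$ group. The action on
$\End(JY)\subset\End(T_qJY)$ is by conjugation and has finite image.
\end{proof}

\begin{prop}\label{comm}
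The commutant $E$ of $N$ in $\End_\QQ(JY)$ is $\QQ(\zeta)$.
\end{prop}
\begin{proof}
Let $h$ and $v$ be as in Proposition \ref{red}. The inertia group acts on
$\End(JY)\subset\End(T_\ell JY)$ through $\mu_h\times\mu_{n-h}$, whose order
is prime to $q$. By Lemma \ref{proq} this action is trivial. So the
reduction of $E$ commutes with $N\times\mu_h\times\mu_{n-h}$. This group
acts on the Tate module without multiplicities. Hence its commutant in
$\End_\QQ(JC_h\times JC_{n-h})$ is $E_h\times E_{n-h}$.

Since $n$ is odd, we may take $h=1$ and $h=2$. We obtain two embeddings
\begin{equation}\label{two}
E\hookrightarrow E_{n-1},\qquad E\hookrightarrow\QQ(\zeta)\times E_{n-2}.
\end{equation}
So $E$ is a product of fields, each of which contains $\QQ(\zeta)$ and
embeds in both $\QQ(\zeta_{q(n-1)})$ and $\QQ(\zeta_{q(n-2)})$. Each of them
is therefore equal to $\QQ(\zeta)$. It remains to show that an idempotent
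$\varepsilon\in E$ is $0$ or $1$.

Every idempotent of $E_h$ is the image of an idempotent of $\QQ[\mu_h]$.
The latter lies in $\ZZ[1/h][\mu_h]$ and is invariant under the inversion of
$\mu_h$. Consider the second embedding in \eqref{two}. The first coordinate
of $\varepsilon$ is $0$ or $1$, and the second has denominator dividing
$n-2$. Hence $\varepsilon$ preserves $T_\ell JY$ for all
$\ell\nmid q(n-2)$, and in particular for all $\ell\,|\,n-1$.

Now let $\bar\varepsilon\in\End_\QQ(JC_{n-1})$ be the image of $\varepsilon$
under the first embedding. Its denominator divides $n-1$, and it preserves
$T_\ell JC_{n-1}$ for all $\ell\,|\,n-1$. So
$\bar\varepsilon\in\End(JC_{n-1})$. It is also fixed by the Rosati
involution. Thus it splits $JC_{n-1}$ as a product of principally polarized
abelian varieties. The theta divisor of a smooth curve is irreducible, so
$\bar\varepsilon$ is $0$ or $1$.
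\end{proof}

\subsection{The Mumford--Tate group of $JX$}
For $s\in\FF_q^*$ put
$$
\beta(s)=\sum_{i=0}^{n-1}\Big\langle\frac{sk^i}{q}\Big\rangle
\in\{1,\ldots,n-1\}.
$$
By the Chevalley--Weil formula, the nontrivial characters of $N$ occur in
$\Lie JY$ with the multiplicities $\beta(s)-1$, for a suitable indexing of
them as the powers of one character. Clearly
$$
\beta(ks)=\beta(s),\qquad\beta(-s)=n-\beta(s),\qquad
\beta(s+s')\leq\beta(s)+\beta(s'),
$$
the last whenever $s+s'\neq0$. Note that $-1\notin\langle k\rangle$.

\begin{lem}\label{beta}
{\em (1)} The functions $s\mapsto2\beta(us)-n$, for $u\in\FF_q^*$, span the
space of odd functions on $\FF_q^*/\langle k\rangle$.

\noindent{\em (2)} If $n\geq5$, then $\beta$ takes a value different from
$1$ and $n-1$.

\noindent{\em (3)} Let $n\geq5$ and $\tau\in\FF_q^*$. Suppose that for every
$s$ either $\beta(\tau s)=\beta(s)$ or
$\{\beta(s),\beta(\tau s)\}=\{1,n-1\}$. Then $\tau\in\langle k\rangle$.
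\end{lem}
\begin{proof}
(1): For an odd character $\psi$ of $\FF_q^*$ with $\psi(k)=1$ we have
$\sum_s\psi(s)\beta(s)=nB_{1,\psi}$. This generalized Bernoulli number is
nonzero, because $L(1,\bar\psi)\neq0$.

(2): Otherwise the set of $s$ with $\beta(s)=1$ is nonempty and closed under
addition. No subset of $\FF_q^*$ has these two properties.

(3): Let $\Sigma$ be the set of $s$ with $\beta(s)=1$ and
$\beta(\tau s)=n-1$. For $s,s'\in\Sigma$ we have $s+s'\neq0$ and
$$
\beta(s+s')\leq2<n-2\leq\beta(\tau s+\tau s'),
$$
so $s+s'\in\Sigma$. Hence $\Sigma$ is empty. Replacing $s$ by $-s$ excludes
the opposite case. Thus $\beta(\tau s)=\beta(s)$ for all $s$. By (1), every
odd function on $\FF_q^*/\langle k\rangle$ is invariant under $\tau$, and so
$\tau\in\langle k\rangle$.
\end{proof}

Let $\fg$ be the Lie algebra of the Zariski closure of the image of
$\Gal(\Qb/F)$ in $\mathrm{GL}(V_\ell JY)$, with scalars extended to
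$\CC_\ell$. Decompose
$$
V_\ell JY\otimes\CC_\ell=\bigoplus_{s\in\FF_q^*}V_s,\qquad\dim V_s=n-2,
$$
according to the characters of $N$. The group $H$ identifies $V_s$ with
$V_{ks}$, and the Weil pairing puts $V_s$ and $V_{-s}$ in duality. The space
$V_\ell JX\otimes\CC_\ell$ is the sum of the $V_s$ with $s$ taken modulo
$\langle k\rangle$. If $S$ is a set of representatives for
$\FF_q^*/\langle-1,k\rangle$, we get
$$
\fg\subset\mathfrak u:=\Lie(\GU)\otimes\CC_\ell
=\CC_\ell\oplus\bigoplus_{s\in S}\mathfrak{gl}(V_s),
$$
where the first coordinate is the multiplier of the pairing.

We use the following three results.
\begin{itemize}
\item (Faltings \cite{f}.) The action of $\fg$ is semisimple, and its
commutant is $\End(JY)\otimes\CC_\ell$.
\item (Sen \cite{sen}.) For each embedding $\Qb\ra\CC_\ell$, the algebra
$\fg$ contains the projector onto the part of weight $1$ of the Hodge--Tate
decomposition. This part is isomorphic to $\Lie JY\otimes\CC_\ell$ as an
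$N$-module. Varying the embedding, we obtain for every $u\in\FF_q^*$ a
projector $\theta_u\in\fg$ with multiplier $1$ and rank $\beta(us)-1$ on
$V_s$.
\item (\cite[Theorem 1.4]{k}.) A semisimple Lie subalgebra of
$\mathfrak{sl}(W)$ which acts irreducibly and is normalized by a reflection
is $\mathfrak{sl}(W)$ or $\mathfrak{so}(W)$. Here a reflection is a
diagonalizable map with eigenvalues $-1,1,\ldots,1$.
\end{itemize}

\begin{prop}\label{big}
$\fg=\mathfrak u$.
\end{prop}
\begin{proof}
We first show that $\fg'=[\fg,\fg]$ equals
$\bigoplus_{s\in S}\mathfrak{sl}(V_s)$. This is trivial for $n=3$, so let
$n\geq5$. By Faltings' theorem and Proposition \ref{comm}, each $V_s$ is
irreducible under $\fg$. So the centre of $\fg$ acts on $V_s$ by scalars,
and $\fg'$ acts irreducibly.

Apply Proposition \ref{red} with $h=2$. The element $(-1,1)$ of
$\mu_2\times\mu_{n-2}$ comes from the Galois group, so it normalizes $\fg'$.
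It acts on $V_s$ as a reflection. Hence the image of $\fg'$ in
$\mathfrak{gl}(V_s)$ is $\mathfrak{sl}(V_s)$ or $\mathfrak{so}(V_s)$. By
Lemma \ref{beta} (2), some $\theta_u$ has both eigenvalues $0$ and $1$ on
$V_s$. If it were the sum of a scalar and an element of
$\mathfrak{so}(V_s)$, these eigenvalues would have equal multiplicities.
That is impossible, since $n-2$ is odd. So the image is
$\mathfrak{sl}(V_s)$.

Suppose that $\fg'\neq\bigoplus_{s\in S}\mathfrak{sl}(V_s)$. Then two of the
projections factor through the same simple ideal of $\fg'$. So for some
$s\neq s'$ in $S$ the $\fg'$-module $V_s$ is isomorphic to $V_{s'}$ or to
its dual $V_{-s'}$. In either case $V_s\simeq V_{\tau s}$ for some
$\tau\notin\langle k\rangle$. Under this isomorphism the two actions of
$\theta_u$ differ by a scalar. Two projectors which differ by a scalar are
equal, or else they are $0$ and $1$. As $u$ is arbitrary, $\tau$ satisfies
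the hypothesis of Lemma \ref{beta} (3), a contradiction.

It remains to see that $\fg$ maps onto
$\mathfrak u/[\mathfrak u,\mathfrak u]=\CC_\ell\oplus\CC_\ell^S$, where the
coordinates are the multiplier and the traces on the $V_s$. The element
$\theta_u-\theta_{-u}$ has multiplier $0$ and traces $2\beta(us)-n$. These
vectors span $\CC_\ell^S$ by Lemma \ref{beta} (1), and $\theta_1$ has
multiplier $1$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The Mumford--Tate group of $JX$ is contained in the connected group $\GU$.
By Deligne \cite{d}, over $\QQ_\ell$ it contains the identity component of
the Zariski closure of the Galois image. By Proposition \ref{big} all three
groups coincide. So the Mumford--Tate conjecture holds for $\ell\neq q$, and
then for every prime by \cite[Theorem 4.3]{lp}. This proves (2).

The $V_s$, for $s$ modulo $\langle k\rangle$, are pairwise non-isomorphic
irreducible $\mathfrak u$-modules. Hence $\End_\QQ(JX)=K$, and $JX$ is
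simple. The group $H$ fixes a point of $Y$ over $z=0$, so $JX$ embeds in
$JY$, as the identity component of $JY^H$. The central elements
$\sum_ia^{sk^i}$ of $\ZZ[G]$ preserve it. They act as the Gaussian periods,
which form an integral basis of $K$. Together with the genus formula in
\ref{cov}, this proves (1).

Over $\CC$ the Hodge group of $JX$ is a product of general linear groups,
one for each $s\in S$. It acts on $H^1$ of any power of $JX$ as a sum of
standard representations and their duals. By classical invariant theory,
the invariants of the exterior algebra are generated in degree $2$ (see
\cite{ri}). Since $JY\sim JX^n$, this proves (3).
\end{proof}

\section{Curves with complex multiplication}

\subsection{The classification}

\begin{proof}[Proof of Theorem 1]
Part (1) was proved in \ref{cov}. Part (2) is \cite[Theorem 1]{clr}, and is
also the case $n=3$ of Theorem 2. For (3), case (II) is Proposition
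\ref{II}, and case (I) with $n$ even is Proposition \ref{even}. In case (I)
with $n\geq5$ odd, Theorem 2 shows that $JX$ is simple and that
$$
\dim\End_\QQ(JX)=\frac{2g(X)}{n-2}<2g(X).
$$
So it has no CM factor. The last assertion follows from \eqref{dec}, since
$JZ$ is of CM-type and $g(X)=0$ is equivalent to $g(Y)\leq1$.
\end{proof}

\begin{cor}
Let $C\ra\PP^1$ be a Galois covering with three branch points and
supersolvable group $\Gamma$. If $JC$ is of CM-type, then the quotient of
$\Gamma$ by its Fitting subgroup is abelian of exponent dividing $12$.
\end{cor}
\begin{proof}
A maximal subgroup $M$ of $\Gamma$ has prime index. So $\Gamma$ acts on
$\Gamma/M$ through a group of prime order or through some $G_{q,n}$. In the
second case the corresponding quotient of $C$ is a $G_{q,n}$-covering with
three branch points whose Jacobian is of CM-type. Theorem 1 then gives
$n\in\{2,3,4,6\}$.

Let $\Gamma_0$ be the subgroup generated by all commutators and twelfth
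powers. It has abelian image in each of these permutation groups. The
kernels of the actions intersect in the Frattini subgroup of $\Gamma$, so
$\Gamma_0$ is abelian modulo that subgroup. By Gasch\"utz's theorem the
normal subgroup $\Gamma_0$ is nilpotent.
\end{proof}

\subsection{Four branch points}

\begin{rem}\label{four}
For every $q\equiv1\bmod3$ there is a $G_{q,3}$-covering with four branch
points for which $X$ has positive genus and $JX$ is of CM-type. Take $f$ as
in \eqref{eqY} with $n=3$, and let $Y$ be the curve
$$
y^q=f(z),\qquad u^3=1-z^3 .
$$
It is Galois over the line with coordinate $x=z^3$, with group
$G_{q,3}\times\ZZ/3\ZZ$. Over the $u$-line it is Galois with group
$G_{q,3}$. The branch points are the cube roots of unity, of index $3$, and
$u=0$, of index $q$. Hence $g(X)=(q-1)/2$. On the other hand, $Y$ is an
abelian covering of the $z$-line with three branch points. So $JY$ and $JX$
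are of CM-type.
\end{rem}

Two questions are left open. We have no complete classification for four
or more branch points. For three branch points, we have computed
$\End(JX)$ only for the signature $(n,n,q)$ with $n$ odd; in the other cases
we have only shown that there is no CM factor.

\begin{thebibliography}{99}

\bibitem{clr} A. Carocca, H. Lange, R. E. Rodr\'{\i}guez,
\textit{Jacobians with complex multiplication}, Trans. Amer. Math. Soc. 363
(2011), 6159--6175.

\bibitem{cr} R. Crew, \textit{Etale $p$-covers in characteristic $p$},
Compositio Math. 52 (1984), 31--45.

\bibitem{d} P. Deligne, \textit{Hodge cycles on abelian varieties}, Lecture
Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{e} J. Ellenberg, \textit{Endomorphism algebras of Jacobians}, Adv.
Math. 162 (2001), 243--271.

\bibitem{f} G. Faltings, \textit{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

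\bibitem{k} N. Katz, \textit{Exponential sums and differential equations},
Ann. of Math. Studies 124, Princeton, 1990.

\bibitem{lp} M. Larsen, R. Pink, \textit{Abelian varieties, $\ell$-adic
representations, and $\ell$-independence}, Math. Ann. 302 (1995), 561--579.

\bibitem{mp} N. M\"uller, R. Pink, \textit{Hyperelliptic curves with many
automorphisms}, arXiv:1711.06599.

\bibitem{n} D. Noulas, \textit{On periods and Jacobians of Heisenberg
curves}, arXiv:2606.07315.

\bibitem{os} A. Obus, T. Shaska, \textit{Superelliptic curves with many
automorphisms and CM Jacobians}, arXiv:2006.12685.

\bibitem{ra} M. Raynaud, \textit{$p$-groupes et r\'eduction semi-stable des
courbes}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 179--197.

\bibitem{rc} S. Reyes-Carocca, \textit{On $pq$-fold regular covers of the
projective line}, arXiv:2006.15499.

\bibitem{ri} K. Ribet, \textit{Hodge classes on certain types of abelian
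varieties}, Amer. J. Math. 105 (1983), 523--538.

\bibitem{sc} E. Schaefer, \textit{Computing a Selmer group of a Jacobian
using functions on the curve}, Math. Ann. 310 (1998), 447--471.

\bibitem{sen} S. Sen, \textit{Lie algebras of Galois groups arising from
Hodge--Tate modules}, Ann. of Math. 97 (1973), 160--170.

\bibitem{st} J.-P. Serre, J. Tate, \textit{Good reduction of abelian
varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem{s} M. Streit, \textit{Period matrices and representation theory},
Abh. Math. Sem. Univ. Hamburg 71 (2001), 279--290.

\bibitem{sw} M. Streit, J. Wolfart, \textit{Characters and Galois invariants
of regular dessins}, Rev. Mat. Complut. 13 (2000), 49--81.

\bibitem{w} S. Wewers, \textit{Reduction and lifting of special metacyclic
covers}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 113--138.

\bibitem{y} B. Yang, \textit{Special points arising from faithful metacyclic
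and dicyclic Galois covers of the projective line}, arXiv:2304.04557.

\bibitem{z} Yu. Zarhin, \textit{The endomorphism rings of jacobians of
cyclic covers of the projective line}, arXiv:math/0103203.

\end{thebibliography}

\end{document}
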